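\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FI}{\mathcal{FI}}

\title{On central stability and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated FI-module over a field is centrally stable and has polynomial growth. Whether central stability of all finitely generated modules forces polynomial growth is, for connected graded algebras, an open question going back to Stephenson and Zhang. Such algebras are the same as periodic linear categories. We prove that the answer is negative for almost periodic categories. Over every field, we construct noetherian Koszul categories of this kind which grow like $n^\beta$ for any real $\beta\geqslant 2$, or at a prescribed intermediate rate. We also prove that the subexponential bound of Stephenson and Zhang is optimal for categories in which only the dimensions of the morphism spaces are periodic.
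\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\Z_+$ the set of non-negative integers. We consider $k$-linear categories $\cA$ with object set $\Z$ or $\Z_+$, in which all morphism spaces are finite dimensional, $\Hom(m,m)=k$, and $\Hom(m,n)=0$ for $m>n$. We call them \emph{connected}, and we set
\[
h(m,n):=\dim\Hom(m,m+n).
\]

Central stability, introduced by Putman \cite{Putman}, says that a sequence of representations can be rebuilt from finitely many of its terms. Church, Ellenberg, Farb, and Nagpal \cite{CEFN} proved that a finitely generated $\FI$-module over $k$ has this property, and that its dimensions are eventually given by a polynomial. Gan and Li \cite{GL} showed that the first conclusion is formal. For a connected category on $\Z_+$, all finitely generated modules are centrally stable exactly when the category is noetherian. If the category is also quadratic, two consecutive terms determine all later ones.

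It is natural to ask how much of the second conclusion is formal. Some uniformity in $m$ must be assumed. The strongest such assumption is that translation by $1$ lifts to an automorphism of $\cA$, which means that $\Hom(m,n)=A_{n-m}$ for a connected graded algebra $A$. The question is then the long-standing one of whether a noetherian connected graded algebra has polynomial growth.

Two earlier results provide the context for ours. Stephenson and Zhang \cite{SZ} proved that such an algebra has subexponential growth; their proof only counts dimensions. Keeler \cite{Keeler}, following Artin and Van den Bergh \cite{AV}, treated the twisted coordinate ring of a projective variety with an automorphism $\sigma$ and a sufficiently ample line bundle. If $\sigma$ acts quasi-unipotently on numerical classes of divisors, the ring is noetherian and has polynomial growth of integer degree. Otherwise it grows exponentially and is not noetherian.

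The main goal of this paper is to show that this dichotomy breaks down when periodicity is relaxed to \emph{almost periodicity} (Definition \ref{def}). For every real $\beta\geqslant 2$ and every $0<\alpha<1$, we construct almost periodic noetherian categories with
\[
h(m,n)\asymp n^\beta,\qquad\mbox{respectively}\qquad \log h(m,n)\asymp n^\alpha,
\]
uniformly in $m$. The function $n^\alpha$ may be replaced by any sublinear function which is at least logarithmic and satisfies two monotonicity conditions. These categories are Koszul, and high truncations of finitely generated modules have linear resolutions. The idea is to take an automorphism which is not quasi-unipotent and to apply it forwards and backwards along a walk on $\Z$. The returns of the walk give the noetherian property, and its excursions determine the growth.

A second goal is to show that counting dimensions cannot give more than the bound of \cite{SZ}. We do not settle the question for graded algebras: none of our categories of non-integral or intermediate growth is periodic.

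\subsection*{Outline of the paper}
In Section \ref{generalities}, we fix terminology and recall the link with central stability.

In Section \ref{walks}, we attach a Koszul category to each walk on $\Z$, and prove that it is noetherian when the walk is recurrent.

In Section \ref{growth}, we choose the walks and prove our first main result, Theorem \ref{main}.

In Section \ref{numerical}, we prove our second main result, Theorem \ref{sharp}, on categories for which $h(m,n)$ does not depend on $m$.

\section{Generalities}\label{generalities}

\subsection{Notations and definitions}
We write $f\asymp g$ if $f/g$ lies between two positive constants. These constants never depend on $m$ or $n$.

Let $\cA$ be a connected category. An \emph{$\cA$-module} $V$ is a $k$-linear functor from $\cA$ to vector spaces. We write $V_n$ for its value at $n$, and $V_{\geqslant n}$ for its truncation to degrees $\geqslant n$. Put $P_m:=\Hom(m,-)$. A module is \emph{finitely generated} if it is a quotient of a finite sum of modules $P_m$. We call $\cA$ \emph{noetherian} if every submodule of every $P_m$ is finitely generated.

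A \emph{linear resolution from degree $n$} is a resolution whose $i$-th term is a finite sum of copies of $P_{n+i}$. We call $\cA$ \emph{Koszul} if, for every $m$, the simple module $P_m/(P_m)_{\geqslant m+1}$ has a linear resolution from degree $m$.

The \emph{window of length $n$ at $m$} is the full subcategory on $m,\ldots,m+n$. Isomorphisms of windows are required to be translations on objects.

\begin{definition}\label{def}
A connected category on $\Z$ is \emph{almost periodic} if it has finitely many isomorphism classes of windows of each length, and each class occurs at all points of some arithmetic progression $m+T\Z$ with $T\geqslant 1$.
\end{definition}

In particular, every window reappears inside every sufficiently long window.

\subsection{Central stability}
Suppose that the object set is $\Z_+$. Following \cite[Proposition 2.4]{GL}, a module $V$ is \emph{centrally stable} if, for all large $N$, it is the left Kan extension of its restriction to the objects $0,\ldots,N$. It is \emph{$2$-step centrally stable} if, for all large $N$, the truncation $V_{\geqslant N-1}$ is the left Kan extension of its restriction to $N-1$ and $N$.

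\begin{proposition}\label{stable}
Let $\cA$ be a noetherian Koszul category. Then every finitely generated module over the full subcategory of $\cA$ on $\Z_+$ is centrally stable and $2$-step centrally stable.
\end{proposition}
\begin{proof}
The subcategory is noetherian, so its finitely generated modules are finitely presented. By \cite[Theorems 3.2 and 4.5]{GL}, such modules are centrally stable, and they are $2$-step centrally stable if the category is generated in degree $1$ with relations in degree $2$.

Let $R_m$ be the kernel of the composition map from $\Hom(m+1,m+2)\otimes\Hom(m,m+1)$ to $\Hom(m,m+2)$. A linear resolution is minimal, so for $n\geqslant m+2$ the Koszul property gives an exact sequence
\[
\Hom(m+2,n)\otimes R_m\to \Hom(m+1,n)\otimes\Hom(m,m+1)\to\Hom(m,n)\to 0.
\]
The required presentation follows by induction on $n-m$.
\end{proof}

\section{The category of a walk}\label{walks}

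\subsection{The surface}
Let $E$ be an elliptic curve over $k$, and put $X=E\times E$. Fix an integer $\tau\geqslant 3$, write $\tau=\rho+\rho^{-1}$ with $\rho>1$, and put $\lambda=\rho^2$. Let $\sigma$ be the automorphism of $X$ given by
\[
\sigma(x,y)=(y,\tau y-x).
\]
For $r\in\Z$, set
\[
D_r:=(\sigma^r)^*(\{0\}\times E),\qquad H_r:=D_r+D_{r+1}.
\]
Since $D_1=E\times\{0\}$, each $3H_r$ is very ample.

The first coordinate of $\sigma^t(0,y)$ is $d_ty$, where $d_t=(\rho^t-\rho^{-t})/(\rho-\rho^{-1})$. Hence $D_r\cdot D_{r+t}=d_t^2$, and
\begin{equation}\label{intersection}
H_r\cdot H_{r+t}=d_{t-1}^2+2d_t^2+d_{t+1}^2\asymp\lambda^t+\lambda^{-t}.
\end{equation}

Call a sheaf \emph{acyclic} if its higher cohomology vanishes. We use three standard facts.

(i) An ample line bundle $M$ on $X$ is acyclic, and $\dim H^0(M)=M^2/2$ \cite[\S 16]{AbVar}.

(ii) If $H$ is very ample and $G$ is a coherent sheaf with $H^p(G(-pH))=0$ for all $p>0$, then $G$ is globally generated \cite[Lecture 14]{Curves}.

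(iii) For every coherent sheaf $G$ there is an integer $t$ such that $G(tH_0)\otimes N$ is acyclic for all nef line bundles $N$. This is Fujita's vanishing theorem \cite{Fujita}, which holds in every characteristic.

Choose an exact sequence on $X\times X$,
\begin{equation}\label{diagonal}
\cE_4\to\cE_3\to\cE_2\to\cE_1\to\cO_{X\times X}\to\cO_\Delta\to0,
\end{equation}
where $\Delta$ is the diagonal and $\cE_i$ is a finite sum of copies of $\cO(-a_iH_0)\boxtimes\cO(-a_iH_0)$. Put $a=\max\{a_1,\ldots,a_4,6\}$. Fix an integer $c>a$ such that $(c-a-1)H_0-aH_r$ is ample for $|r|\leqslant1$. Pulling back by powers of $\sigma$, we obtain a sequence \eqref{diagonal} with $H_r$ in place of $H_0$, and we see that
\begin{equation}\label{neighbors}
(c-a-1)H_r-aH_{r'}\mbox{ is ample whenever }|r-r'|\leqslant1.
\end{equation}

\subsection{Key lemma}
We say that a coherent sheaf $G$ is \emph{$r$-positive} if $G(-aH_r)\otimes N$ is acyclic for every nef line bundle $N$. The following lemma is the usual kernel-sheaf argument for the Koszul property (see, for instance, \cite{Butler}), arranged so that the polarization may change at each step.

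\begin{lemma}\label{key}
Let $G$ be $r$-positive, and let $F$ be the kernel of the evaluation map $H^0(G)\otimes\cO\to G$. Then this map is surjective, and $F((a+1)H_r)\otimes N$ is acyclic for every nef $N$. Moreover, if $|r-r'|\leqslant1$, then $F(cH_r)$, $G(cH_r)$ and $\cO(cH_r)$ are $r'$-positive.
\end{lemma}
\begin{proof}
Since $a\geqslant6$, fact (ii) with $H=3H_r$ gives the surjectivity.

Put $M=\cO((a+1)H_r)\otimes N$, and tensor the sequence \eqref{diagonal} for $H_r$ with $G\boxtimes M$. All its terms are flat over the first factor, hence so are its successive kernels, and the sequence stays exact. The sheaves $G(-a_iH_r)$ and $M(-a_iH_r)$ are acyclic, so each $\cE_i\otimes(G\boxtimes M)$ is acyclic by the K\"unneth formula. As $\dim(X\times X)=4$, it follows that
\[
H^0(G)\otimes H^0(M)\longrightarrow H^0(G\otimes M)
\]
is surjective. Both $M$ and $G\otimes M$ are acyclic, so $F\otimes M$ is acyclic too.

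Finally, by \eqref{neighbors}, the tensor product of $\cO(cH_r-aH_{r'})$ with a nef line bundle has the same form as $M$. This gives the last assertion.
\end{proof}

\subsection{Koszul and noetherian properties}
A \emph{walk} is a function $s:\Z\to\Z$ with $|s(m)-s(m-1)|\leqslant1$ for all $m$. It is \emph{recurrent} if its set of zeros is unbounded above and below. Given a walk, define divisors $B_n$ by
\[
B_0=0,\qquad B_{n+1}-B_n=cH_{s(n)}.
\]
Let $\cA_s$ be the connected category on $\Z$ with
\[
\Hom(m,n)=H^0(X,\cO(B_n-B_m))\quad\mbox{ for }m\leqslant n,
\]
where composition is multiplication of sections. This is the $\Z$-algebra of a sequence of line bundles, in the sense of \cite{BP,Polishchuk}. By fact (i) and \eqref{intersection}, for $n\geqslant1$ and $I=\{m,\ldots,m+n-1\}$ we have
\begin{equation}\label{dimension}
h(m,n)=\frac{c^2}{2}\sum_{i,j\in I}H_{s(i)}\cdot H_{s(j)}\asymp\Big(\sum_{i\in I}\lambda^{s(i)}\Big)\Big(\sum_{i\in I}\lambda^{-s(i)}\Big).
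\end{equation}

\begin{proposition}\label{category}
The category $\cA_s$ is Koszul. If $s$ is recurrent, then $\cA_s$ and its opposite are noetherian, and for each finitely generated module $V$ and all large $n$, the truncation $V_{\geqslant n}$ has a linear resolution from degree $n$.
\end{proposition}
\begin{proof}
A coherent sheaf $\cG$ defines a module $\Gamma(\cG)$ with $\Gamma(\cG)_n=H^0(\cG(B_n))$. For example, $P_m=\Gamma(\cO(-B_m))_{\geqslant m}$.

Suppose that $G=\cG(B_n)$ is $s(n)$-positive, and let $F$ be as in Lemma \ref{key}. Then $H^0(F)=0$, and $H^1(F(B_l-B_n))=0$ for $l>n$. We therefore have an exact sequence
\[
0\to\Gamma(F(-B_n))_{\geqslant n+1}\to H^0(G)\otimes P_n\to\Gamma(\cG)_{\geqslant n}\to0.
\]
By the lemma, $F(B_{n+1}-B_n)$ is $s(n+1)$-positive, so we can repeat the construction. Hence $\Gamma(\cG)_{\geqslant n}$ has a linear resolution from degree $n$. Taking $\cG=\cO(-B_m)$ and $n=m+1$ shows that $\cA_s$ is Koszul.

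Now let $s$ be recurrent. For each $t$, the divisor $B_n-tH_0$ is nef when $n$ is large. By fact (iii),
\begin{equation}\label{ample}
\mbox{for each coherent $\cG$, the sheaf $\cG(B_n)$ is $0$-positive for all large $n$.}
\end{equation}

We deduce the noetherian property as in \cite{AV}. Let $U$ be a submodule of $P_m$. An element of $U_l$ is a map $\cO(-B_l)\to\cO(-B_m)$. Let $\cJ$ be the sum of the images of all these maps. Since $X$ is noetherian, finitely many elements $u_i\in U_{l_i}$ give a surjection $\bigoplus_i\cO(-B_{l_i})\to\cJ$. Applying \eqref{ample} to its kernel, we obtain
\[
U_n\subset H^0(\cJ(B_n))=\sum_i\Hom(l_i,n)\,u_i\quad\mbox{ for all large }n.
\]
Thus $U$ is finitely generated. The opposite category is isomorphic to that of the recurrent walk $m\mapsto s(-1-m)$, so it is noetherian as well.

Finally, a finitely generated module $V$ has a finite presentation, given by a map between sums of the line bundles $\cO(-B_l)$. Let $\cG$ be the cokernel of this map. Applying \eqref{ample} to its kernel and image gives $V_{\geqslant n}\cong\Gamma(\cG)_{\geqslant n}$ for large $n$. By \eqref{ample} again, $\cG(B_n)$ is $s(n)$-positive at some zero $n$ of $s$. By Lemma \ref{key}, the same holds for every larger $n$, and the second paragraph applies.
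\end{proof}

\section{Growth}\label{growth}

\subsection{Statement}
Call a function $\varphi:[1,\infty)\to(0,\infty)$ \emph{admissible} if $\varphi$ is non-decreasing, $\varphi(x)/x$ is non-increasing and tends to $0$, and $\varphi(x)/\log(1+x)$ is bounded away from $0$. For example, $x^\alpha$ is admissible for $0<\alpha<1$.

\begin{theorem}\label{main}
Let $k$ be any field. Let $\beta\geqslant2$ be a real number and $\varphi$ an admissible function. For each of the two conditions
\[
\mbox{\rm(a)}\quad h(m,n)\asymp n^\beta,\qquad\qquad\mbox{\rm(b)}\quad\log h(m,n)\asymp\varphi(n),
\]
there is an almost periodic Koszul category satisfying it for all $m\in\Z$ and $n\geqslant1$. This category and its opposite are noetherian, and all sufficiently high truncations of any finitely generated module have linear resolutions.
\end{theorem}

By Proposition \ref{stable}, all finitely generated modules over the restrictions of these categories to $\Z_+$ are $2$-step centrally stable. To prove the theorem, we need a supply of walks.

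\subsection{Sums of waves}
Our walks are integer-valued analogues of the functions of Weierstrass and Takagi. Let $q_0,q_1,\ldots$ be powers of $2$ with $q_0\geqslant2$ and $q_{j+1}\geqslant16q_j$. Let $b_0,b_1,\ldots$ be positive integers. Set
\begin{equation}\label{waves}
w_j(m):=\dist\Big(\Big\lfloor\frac{m}{q_j}+\frac12\Big\rfloor,\,2b_j\Z\Big),\qquad s:=\sum_{j\geqslant0}(-1)^jw_j.
\end{equation}
The function $w_j$ has period $2b_jq_j$ and takes values in $[0,b_j]$. It vanishes for $|m|<q_j/2$, so the sum is finite at each point.

The difference $w_j(m)-w_j(m-1)$ is $\pm1$ if $m$ is an odd multiple of $q_j/2$, and is $0$ otherwise. No two waves move at the same time, so $s$ is a walk. Counting multiples of $q_j/2$, we also see that
\begin{equation}\label{tail}
\Big|\sum_{i\geqslant j}(-1)^i\big(w_i(m')-w_i(m)\big)\Big|\leqslant\frac{2|m'-m|}{q_j}+1.
\end{equation}

\begin{lemma}\label{almost}
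For the walk \eqref{waves}, the category $\cA_s$ is almost periodic.
\end{lemma}
\begin{proof}
Put $\epsilon(m)=s(m)-s(m-1)$. Pulling back by a power of $\sigma$ shows that a window is determined up to isomorphism by the values of $\epsilon$ on it. Hence there are finitely many classes of windows of each length.

If $m\neq0$, then $\epsilon(m+T)=\epsilon(m)$ for all sufficiently divisible $T$. Indeed, $m+T$ then has the same $2$-adic valuation as $m$, and $T$ is a period of the wave, if any, which moves at $m$. Also $\epsilon(T)=0=\epsilon(0)$ whenever $T$ is an odd multiple of some $q_j$. So, for a given window, we can choose an odd $d$ and a large $j$ such that translation by any odd multiple of $dq_j$ preserves the values of $\epsilon$ on the window.
\end{proof}

For a finite set $I$, write $\osc_I s=\max_Is-\min_Is$.

\begin{lemma}\label{oscillation}
Suppose that $b_{j+1}\geqslant16b_j$ for all $j$, and put $\psi(n)=\max_j\min\{b_j,n/q_j\}$. Then the walk \eqref{waves} is recurrent, and every set $I$ of $n$ consecutive integers satisfies
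\[
\psi(n)/128-2\leqslant\osc_Is\leqslant4\psi(n)+1.
\]
\end{lemma}
\begin{proof}
Put $b_{-1}=0$, so that $\sum_{i<j}b_i\leqslant2b_{j-1}\leqslant b_j/8$. At $m=\pm b_jq_j$ we have $w_j(m)=b_j$. By \eqref{tail}, the other waves contribute at most $b_j/4+1$ in absolute value. Thus $s(m)$ has sign $(-1)^j$ for $j\geqslant1$, and $s$ is recurrent.

Write $\mu_j=\min\{b_j,n/q_j\}$ and $\psi=\psi(n)$. For the upper bound, let $j$ be the least index with $b_jq_j>n$. Then $b_{j-1}\leqslant\psi$ and $n/q_j\leqslant\psi$, and \eqref{tail} gives
\[
\osc_Is\leqslant2b_{j-1}+2n/q_j+1\leqslant4\psi+1.
\]

For the lower bound, take any $j$ and put $u=\lfloor\mu_j/3\rfloor$. The set $I$ contains a progression of $2u+1$ points with difference $q_j$. Along it, $w_j$ moves by $\pm1$ at each step, and its turning points are $b_j\geqslant u$ steps apart. So $w_j$ changes by $\pm u$ between two points of $I$ at distance $uq_j$. Using \eqref{tail} for the later waves, we obtain
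\begin{equation}\label{lower}
\osc_Is\geqslant u-2b_{j-1}-(u/8+1)\geqslant\mu_j/4-2b_{j-1}-2.
\end{equation}

Now choose $j$ with $\mu_j=\psi$. If $\psi\geqslant16b_{j-1}$, then \eqref{lower} gives $\osc_Is\geqslant\psi/8-2$. Otherwise $j\geqslant1$, and $n/q_{j-1}>\psi\geqslant\mu_{j-1}$ forces $\mu_{j-1}=b_{j-1}$. In this case \eqref{lower} for $j-1$ gives $\osc_Is\geqslant b_{j-1}/8-2\geqslant\psi/128-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{category} and Lemma \ref{almost}, it suffices to find a recurrent walk of the form \eqref{waves} with the required growth. The one exception is $\beta=2$, where we take $s=0$.

(a) Let $\beta>2$. Choose $\tau$ so large that
\[
\theta:=\frac{\log_2(\tau^2/4)}{\beta-2}\geqslant4,
\]
and put $b_j=1$ and $q_j=2^{1+\lfloor j\theta\rfloor}$. Then $s(\pm2q_j)=0$, so $s$ is recurrent. We have $w_j(m)=1$ if $\lfloor2m/q_j\rfloor\equiv1$ or $2\pmod4$, and $w_j(m)=0$ otherwise. In particular, different waves depend on disjoint pairs of binary digits of $m$.

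The case $n=1$ is clear from \eqref{dimension}. Let $I$ consist of $n\geqslant2$ consecutive integers, and let $Q$ be the power of $2$ with $2Q\leqslant n<4Q$. Then $I$ contains a block of the form $[lQ,(l+1)Q)$ and is covered by five consecutive such blocks. Let $\nu$ be the number of $j$ with $2q_j\leqslant Q$.

On each block, $w_0,\ldots,w_{\nu-1}$ are independent and uniformly distributed in $\{0,1\}$. Since $q_\nu\geqslant Q$, \eqref{tail} shows that the signed sum of the remaining waves stays within $11$ of some integer $t$ on all five blocks. Hence
\[
\sum_{i\in I}\lambda^{\pm s(i)}\asymp n\,\lambda^{\pm t}\prod_{j<\nu}\frac{1+\lambda^{\pm(-1)^j}}{2}.
\]
Now $(1+\lambda)(1+\lambda^{-1})=\tau^2$ and $\nu=\theta^{-1}\log_2n+O(1)$. By \eqref{dimension},
\[
h(m,n)\asymp n^2(\tau^2/4)^\nu\asymp n^\beta.
\]

(b) Take $\tau=3$, and scale $\varphi$ so that $\varphi(1)=1$. Both $\varphi(x)$ and $x/\varphi(x)$ are non-decreasing and unbounded, and their monotonicity implies that they are continuous. We use the standard lacunary discretization of such a function. Put $x_0=1$, and let $x_{j+1}$ be the least $x$ with
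\[
\varphi(x)\geqslant64\,\varphi(x_j)\quad\mbox{ and }\quad x/\varphi(x)\geqslant64\,x_j/\varphi(x_j).
\]
At $x=x_{j+1}$, at least one of these is an equality. Put
\[
\varphi_j(n)=\min\{\varphi(x_j),\,n\varphi(x_j)/x_j\}.
\]
Monotonicity gives $\varphi_j(n)\leqslant\varphi(n)$. If $x_j\leqslant n\leqslant x_{j+1}$, then $\varphi(n)\leqslant64\varphi_j(n)$ when the first equality holds, and $\varphi(n)\leqslant64\varphi_{j+1}(n)$ when the second holds. Therefore $\varphi\asymp\max_j\varphi_j$.

Let $b_j=\lfloor\varphi(x_j)\rfloor$, and let $q_j$ be the power of $2$ with $2x_j/\varphi(x_j)\leqslant q_j<4x_j/\varphi(x_j)$. Lemma \ref{oscillation} applies, so $s$ is recurrent, and $\psi\asymp\varphi$. By \eqref{dimension}, there is a constant $C$ such that
\[
C^{-1}\lambda^{\osc_Is}\leqslant h(m,n)\leqslant Cn^2\lambda^{\osc_Is}.
\]
Since $h(m,n)\geqslant2$ and $\log(1+n)=O(\varphi(n))$, we conclude that $\log h(m,n)\asymp\varphi(n)$.
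\end{proof}

\begin{corollary}
Suppose that $\beta\notin\Z$ in case {\rm(a)}, or that $\varphi(n)/\log n\to\infty$ in case {\rm(b)}. Then the Hilbert series $\sum_nh(m,n)t^n$ of every $P_m$ has the unit circle as a natural boundary. In particular, it satisfies no non-zero linear differential equation with polynomial coefficients.
\end{corollary}
\begin{proof}
The series has integer coefficients and radius of convergence $1$. By the P\'olya--Carlson theorem \cite{Carlson}, such a series is rational or has the unit circle as a natural boundary. As $t\to1^-$, it grows like $(1-t)^{-\beta-1}$ in case (a), and faster than every power of $(1-t)^{-1}$ in case (b). So it is not rational.
\end{proof}

\section{Periodic dimensions}\label{numerical}

We now retain a different part of periodicity. A connected category on $\Z_+$ has \emph{dimension function} $\gamma$ if $h(m,n)=\gamma(n)$ for all $m$ and $n$. In this section, we assume that there is a tower of fields $k=K_0\subset K_1\subset\cdots$ with $[K_i:k]=2^i$. This holds, for example, if $k$ is finite or $k=\mathbb{Q}$. Let $K$ be the union of the tower.

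\begin{theorem}\label{sharp}
Let $f(1),f(2),\ldots$ be positive integers. There is a noetherian connected category with a dimension function $\gamma\geqslant f$ if and only if $f(n)^{1/n}\to1$.
\end{theorem}
\begin{proof}
The necessity is the argument of Stephenson and Zhang \cite{SZ}, which we recall. Suppose that $\gamma(n)/z^n$ is unbounded for some $z>1$. Choose $r_1<r_2<\cdots$ at which this ratio exceeds all its earlier values, and such that $\sum_iz^{-r_i}<1$. Then
\[
\sum_{i<j}\gamma(r_j-r_i)\leqslant\gamma(r_j)\sum_{i<j}z^{-r_i}<\gamma(r_j).
\]
So we can successively pick elements of $(P_0)_{r_j}$ outside the submodule generated by the earlier ones, and the category is not noetherian.

Conversely, suppose that $f(n)^{1/n}\to1$. The least concave majorant $u$ of $\log(f(n)+n)$ is $o(n)$, so $u(n+1)-u(n)\to0$. Put $\gamma(0)=1$. For $n\geqslant1$, define $\gamma(n)$ by rounding $e^{u(n)}$ up to a multiple of the largest power of $2$ not exceeding $\sqrt n$. Then $\gamma\geqslant f$, the ratio $\gamma(n+1)/\gamma(n)$ tends to $1$, and each power of $2$ divides $\gamma(n)$ for large $n$.

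Define $g_1,g_2,\ldots$ recursively, for $n\geqslant m\geqslant 0$, by
\begin{equation}\label{halving}
\gamma(n-m)=g_1(n)+\cdots+g_m(n)+2g_{m+1}(n).
\end{equation}
Each $g_j$ is a $\Z[1/2]$-linear combination of translates of $\gamma$, and $g_j(n)/\gamma(n)\to2^{-j}$. Thus, for large $n$, the number $g_j(n)$ is a positive integer, and its $2$-adic valuation $i$ tends to infinity. For these $n$, choose a $K_i$-subspace $S_j(n)\subset K$ of dimension $g_j(n)$ over $k$. For the other $n$, put $S_j(n)=0$.

Every finite-dimensional subspace of $K$ lies in some $K_i$. We can therefore choose $N(m)>m$ such that, for all $n\geqslant N(m)$ and $j\leqslant m+1$,
\[
\dim S_j(n)=g_j(n)\quad\mbox{ and }\quad S_j(n)S_j(m)\subset S_j(n).
\]
For $n\geqslant N(m)$, put
\[
\Hom(m,n)=S_1(n)\oplus\cdots\oplus S_m(n)\oplus S_{m+1}(n)^{\oplus2},
\]
and call these morphisms \emph{long}. For $m<n<N(m)$, let $\Hom(m,n)$ be any vector space of dimension $\gamma(n-m)$. By \eqref{halving}, the dimension function is $\gamma$.

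Let $m<l<n$, $x\in\Hom(m,l)$ and $y\in\Hom(l,n)$. Put $yx=0$ unless both morphisms are long. If they are, define $yx$ by multiplying each component of $x$ lying in $S_j(l)$ by the component $y_j\in S_j(n)$. This is unambiguous because $j\leqslant m+1\leqslant l$. Composition is associative: a triple product vanishes in both bracketings unless all three morphisms are long, and in that case it is computed in $K$.

It remains to check the noetherian property. The truncation $(P_m)_{\geqslant N(m)}$ is a direct sum of $m+2$ modules, each of the form $n\mapsto S_j(n)$. A non-zero element $x\in S_j(l)$ of such a module generates $S_j(n)x=S_j(n)$ in every degree $n\geqslant N(l)$. So every non-zero submodule of each summand has finite codimension. The summands are therefore noetherian, and so is $P_m$.
\end{proof}

\begin{remark}
The two theorems keep different features of a graded algebra. In Theorem \ref{main}, generators and relations have bounded degree and all windows recur, but $h(m,n)$ varies with $m$. In Theorem \ref{sharp}, the dimensions do not depend on $m$, but the degrees of the generators are unbounded. We do not know whether both features can be kept together with superpolynomial growth.
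\end{remark}

\end{document}
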